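# How much power is lost by conditioning a randomization test?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hypotheses about interference are usually tested by conditional randomization tests, which hold part of the assignment fixed and discard many outcomes. It has been unclear how the conditioning event should be chosen, and whether an entirely different valid test could do much better. This article answers both questions up to constant factors for alternatives with independent unit-level noise, a class that contains every fixed schedule of potential outcomes. For the hypothesis of no spillover in a Bernoulli trial, choosing the focal units by coin tosses has Bahadur efficiency at least $1/8$ relative to every finite-sample valid test, against every such alternative. No conditioning rule can guarantee more than $1/4$. For general designs and exposure mappings the efficiency is at least $1/(8\chi)$, where $\chi$ is the number of groups needed to make the exposures independent within groups, and this order is sharp. A dimension-free guarantee also holds for bounded neighborhoods with arbitrary overlap.

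## 1 Introduction

Under a sharp null hypothesis, nothing is lost by restricting attention to randomization tests. The most powerful valid test against a specified alternative is the randomization test whose statistic is the likelihood, by the argument of Lehmann and Stein (1949).

Hypotheses about interference are only *partially sharp* (Zhang and Zhao, 2023), and this argument no longer applies. The standard remedy is a conditional randomization test (CRT). The analyst selects some focal units, holds their exposures fixed, and uses only their outcomes (Aronow, 2012; Athey et al., 2018; Basse et al., 2019; Puelz et al., 2022). Zhang and Zhao (2023) placed these tests in a common framework and left open how the conditioning event should be designed.

Existing power analyses compare members of this family under particular outcome models (Basse et al., 2019; Puelz et al., 2022; Yanagi and Sei, 2022). Concerns about power have also motivated unconditional tests (Zhong, 2024). Gao et al. (2026) showed that no test of an exposure mapping is powerful against all alternatives at once, and constructed a consistent test against linear-in-means spillovers. None of these results says whether conditioning can miss an alternative that some other valid test detects.

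### 1.1 Conditional tests vs. arbitrary valid tests

We compare CRTs with all valid tests, one alternative at a time. Consider the hypothesis of no spillover in a Bernoulli trial, and any alternative $Q$ under which the outcomes are independent given the assignment. Make each unit focal with probability $1/2$, use the likelihood of the focal outcomes as the statistic, and let $\bar P$ be $e$ times the geometric mean of the resulting p-values. This is a valid p-value. A special case of Theorem 1 is that every valid p-value $P^*$ satisfies

$$
Q(P^*\le\alpha,\ \bar P>t)\le\{\alpha\,(e/t)^8\}^{1/5}\qquad\text{for all }\alpha,t\in(0,1].
$$

Roughly speaking, whenever any valid method reaches the p-value $\alpha$, random focal units reach $\alpha^{1/8}$. The bound involves neither the number of units nor the form of the spillovers. Thus one conditioning rule is nearly optimal against all these alternatives, and only the test statistic needs to reflect the alternative.

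### 1.2 Focal evidence vs. total evidence

To bound the power of every valid test, we must show that an alternative which escapes the focal tests can be imitated by a mixture of null schedules. We construct such a mixture by predicting one half of the units from a simulated copy of the other half.

Several ingredients come from other fields. Conditioning on random coordinates to remove dependence is known as pinning (Montanari, 2008; Raghavendra and Tan, 2012; Austin, 2020). Austin's decomposition is the closest result, but it concerns transportation distance, which does not control power. Conditioning on an event at an entropy cost comes from parallel repetition (Raz, 1998). The passage from local to global consistency is analogous to direct product testing (Dinur and Goldenberg, 2008; Dinur et al., 2017; Bhangale et al., 2023). Our proofs do not rely on the theorems in these papers.

### 1.3 An overview of the article

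Section 2 gives an illustration and Section 3 states the efficiency theorems. Section 4 examines their sharpness, Section 5 applies them to common designs, and Section 6 concludes. Proofs are in the Appendix.

**Notation.** We write $[N]=\{1,\dots,N\}$ and use set-valued subscripts for sub-vectors. Entropy, mutual information and Kullback–Leibler divergence are denoted by $\mathsf H$, $I$ and $\mathrm{KL}$. The operator $E_F$ averages over a random set $F$ with the data held fixed.

## 2 An illustrative example: Two patterns of spillover

Let $Z_1,\dots,Z_N$ be fair coin tosses, and consider the hypothesis that $Y_i(z)$ depends only on $z_i$.

Suppose first that $Y_i=Z_{i+1}$ for $i<N$ and $Y_N=0$. Under a null schedule these equations hold for at most two assignments, since each $z_i$ determines $z_{i+1}$. Observing them therefore justifies the p-value $2^{-(N-1)}$. A focal test can check the $i$th equation only if $i$ is focal and $i+1$ is not. With random focal units its p-value is about $2^{-N/4}$.

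Suppose next that $Y_i$ is the parity of $\sum_{j\ne i}Z_j$. Every unit is now affected by every other unit. Yet for each assignment the data agree with one of two null schedules, $Y_i(z)=z_i$ for all $i$ or $Y_i(z)=1-z_i$ for all $i$. No level-$\alpha$ test has power above $2\alpha$.

The available evidence therefore cannot be read off from the size of the spillovers. It depends on how well the null schedules can jointly imitate them.

## 3 A general theory for the efficiency of conditioning

### 3.1 Hypotheses and alternatives

The assignment $Z$ has a known positive probability function $\pi$ on a finite set $\mathcal Z$. Unit $i\in[N]$ has real or vector-valued potential outcomes $Y_i(z)$ and an exposure function $D_i(z)$. We observe $Z$ and $Y=Y(Z)$, and write $D_i=D_i(Z)$. The null hypothesis is

$$
H_0:\quad Y_i(z)=Y_i(z^*)\ \text{ whenever }\ D_i(z)=D_i(z^*).
$$

A p-value $P^*$ is any function of the data and of independent randomness supplied by the analyst. It is *valid* if $\Pr(P^*\le\alpha)\le\alpha$ for all $\alpha$ and every fixed schedule satisfying $H_0$.

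**Assumption 1** (Independent units). Under the alternative $Q$, we have $Z\sim\pi$, and $Y_1,\dots,Y_N$ are conditionally independent given $Z$, with densities $q_i(\cdot\mid z)$.

This covers every fixed schedule, and every model $Y_i(z)=f_i(z,\epsilon_i)$ with independent noise variables. The functions $f_i$ are unrestricted. Assumption 1 is used only to study power.

**Assumption 2** (Exposure groups). The units are partitioned into groups $C_1,\dots,C_\chi$. There are probability functions $\lambda_i$ and a number $\gamma\ge0$ such that, for every group $C$ and every $\delta$,

$$
\pi(D_C=\delta)\le e^\gamma\prod_{i\in C}\lambda_i(\delta_i).
$$

The case $\gamma=0$ means that exposures are independent within each group. Every experiment satisfies this for some $\chi\le N$.

### 3.2 Conditional randomization tests

A CRT conditions on a discrete variable $G$ generated from $Z$ and the analyst's randomness. Let $F_G$ contain the units whose exposures are constant on the support of $Z$ given $G$. A statistic that is imputable from every assignment in this support can use only these units. A CRT p-value thus has the form

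$$
P=\Pr{}^*\{T_G(Z^*,Y_{F_G})>T_G(Z,Y_{F_G})\}+U\Pr{}^*\{T_G(Z^*,Y_{F_G})=T_G(Z,Y_{F_G})\},\tag{1}
$$

where $Z^*$ is drawn from the law of $Z$ given $G$ and $U$ is uniform on $(0,1)$. If $Y_{F_G}$ is replaced by any fixed vector, then $P$ is uniform given $G$. Hence $P$ is valid.

For $F\subseteq[N]$, the *focal test* conditions on $D_F$ and uses the statistic $q_F(Y_F\mid z)=\prod_{i\in F}q_i(Y_i\mid z)$. Denote its p-value by $P_F$, and put

$$
\bar q_F(y\mid\delta)=\sum_z\pi(z\mid D_F=\delta)\,q_F(y\mid z),\qquad
\ell_F=\log\frac{q_F(Y_F\mid Z)}{\bar q_F(Y_F\mid D_F)}.
$$

Markov's inequality and integration give, respectively,

$$
P_F\le e^{-\ell_F},\qquad E_Q\,e^{-\ell_F}\le1.\tag{2}
$$

### 3.3 Random focal units

Draw $F$ by choosing one of the $\chi$ groups uniformly and retaining each of its units independently with probability $1/2$. Define

$$
\bar P=\exp(1+E_F\log P_F).
$$

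This is a known way to merge dependent p-values (Vovk and Wang, 2020). It is valid because $\bar P\le t$ implies $E_F\log_+(t/P_F)\ge1$, while the null expectation of $\log_+(t/P_F)$ is at most $t$.

**Theorem 1.** *Under Assumptions 1 and 2, every valid p-value $P^*$ satisfies, for all $\alpha,t\in(0,1]$,*

$$
Q(P^*\le\alpha,\ \bar P>t)\le\left\{\alpha\,(e/t)^{8\chi}e^{4\chi\gamma}\right\}^{1/(4\chi+1)}.
$$

The competitor $P^*$ may use every outcome and may be tailored to $Q$.

**Corollary 1.** *Consider a sequence of experiments satisfying Assumptions 1 and 2, with $\chi$ fixed and $\gamma$ bounded.*

*(a) There are valid tests with level tending to $0$ and power tending to $1$ if and only if $\bar P\to0$ in probability. Both are equivalent to $E_F\ell_F\to\infty$ in probability.*

*(b) Suppose that $r_N\to\infty$ and some valid p-values satisfy $Q(-\log P^*\ge r_N)\to1$. Then, for every $\varepsilon>0$,*

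$$
Q\{-\log\bar P\ge(1-\varepsilon)r_N/(8\chi)\}\to1.
$$

Part (a) characterizes the alternatives that can be detected consistently. Part (b) says that the Bahadur efficiency, the limiting ratio of log p-values, is at least $1/(8\chi)$.

### 3.4 A few focal sets suffice

It is not necessary to average over all focal sets.

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold with $\gamma=0$.*

*(a) For independent draws $F_1,\dots,F_n$ of $F$, every valid $P^*$, and $\alpha,t\in(0,1]$,*

$$
Q\Big(P^*\le\alpha,\ \min_{b\le n}P_{F_b}>t\Big)\le e^{-n/(8\chi)}+\left\{\alpha\,(e/t)^{32\chi}\right\}^{1/(44\chi+1)}.
$$

*(b) Along a sequence of experiments with $\chi$ fixed, suppose that a single draw $F$ gives $Q(P_F\le t)\to t$ for some $t\in(0,1)$. Then every sequence of valid level-$\alpha$ tests has power at most $\alpha+o(1)$.*

By (a), the Bonferroni p-value $n\min_bP_{F_b}$, with $n$ growing slowly, is consistent whenever any test is. By (b), if one ordinary CRT with random focal units is asymptotically powerless, then so is every valid test.

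### 3.5 Overlapping neighborhoods

The number $\chi$ can be large when one treatment enters many exposures. For neighborhood hypotheses, this difficulty can be avoided by conditioning on a random set of treatments.

Let $Z=(Z_1,\dots,Z_m)$ and $D_i=Z_{\mathcal N_i}$, where $|\mathcal N_i|\le d$ and $d\ge1$. For $R\subseteq[m]$, let $F(R)=\{i:\mathcal N_i\subseteq R\}$. Define $P_R$ and $\ell_R$ as in Section 3.2, with focal set $F(R)$ and conditioning variable $Z_R$. Then (2) continues to hold.

Let $B$ contain each $j\in[m]$ independently with probability $1/(d+1)$. Take $R=B$ or $R=B^c$ with equal probability, and put $\tilde P=\exp(1+E_R\log P_R)$.

**Theorem 3.** *Suppose that Assumption 1 holds and $\pi(z)\le e^\gamma\prod_j\lambda_j(z_j)$ for some probability functions $\lambda_j$. Let $K_d=5(d+1)^{d+1}$. Every valid $P^*$ satisfies, for all $\alpha,t\in(0,1]$,*

$$
Q(P^*\le\alpha,\ \tilde P>t)\le e^{1+\gamma}\,\alpha^{1/K_d}/t.
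$$

The efficiency is therefore bounded below in terms of $d$ alone when $\gamma$ is bounded, however the neighborhoods overlap.

### 3.6 Composite alternatives and non-imputable outcomes

Given countably many alternatives $Q_\theta$ with weights $w_\theta>0$ summing to one, use the statistic $\sum_\theta w_\theta\exp(\ell_F^\theta)$, viewed as a function of the assignment. Its conditional randomization mean is at most one, so $P_F\le w_\theta^{-1}\exp(-\ell_F^\theta)$. The proofs of Theorems 1, 2(a) and 3 use the statistic only through this inequality. Their bounds therefore hold under each $Q_\theta$, with $t$ replaced by $w_\theta t$ on the right, even if the competitor knows $\theta$.

Some hypotheses restrict $Y_i$ only at certain exposure levels, as in Puelz et al. (2022). In that case, replace $Y_i$ by zero at the other levels before computing the focal tests. All three theorems remain true. To see this, let a competitor fill in the masked outcomes with draws from $q_i(\cdot\mid Z)$. The result is a valid p-value for $H_0$ based on the masked data. By Assumption 1, its joint law with the masked data under $Q$ is that of the original competitor.

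## 4 Limits of conditioning

The next result applies to every CRT of the form (1), including post-randomized and biclique tests.

**Proposition 1.** *Let $Z_1,\dots,Z_N$ be fair coin tosses.*

*(a) Consider the hypothesis of no spillover and any rule for generating $G$. There is a fixed schedule under which a valid p-value always equals $2^{-(N-1)}$, while every choice of statistics gives $E_Q\log(1/P)\le1+(N/4)\log2$.*

*(b) Let $\chi$ divide $N$. There are exposures satisfying Assumption 2 with $\gamma=0$, and a fixed schedule, under which a valid p-value always equals $2^{-N}$, while every CRT has $Q(P\le t)\le2^{N/\chi}t$.*

*(c) Let $N$ be even. For the hypothesis of no spillover, there is an alternative violating Assumption 1 under which a valid p-value always equals $(3/4)^{N/2}$, while every CRT p-value is uniform.*

By (a), the best efficiency that a conditioning rule can guarantee for the no-spillover hypothesis lies between $1/8$ and $1/4$. By (b), the order $1/\chi$ cannot be improved, even if the conditioning is tailored to the alternative.

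Part (c) uses the correlation of Popescu and Rohrlich (1994), and the valid test is the Bell inequality of Clauser et al. (1969). The link between Bell inequalities and the absence of interference was noted by Robins et al. (2015).

Dependence among exposures and dependence among outcomes are the only obstacles, in the following sense.

**Proposition 2.** *Suppose that outcomes take finitely many values, and let $F$ be a uniformly random subset of $[N]$. For every design, all exposure functions and every alternative $Q$, some mixture of null schedules generates a law $M$ of $(Z,Y)$ with*

$$
\mathrm{KL}(Q\|M)\le E_F\big\{8I(Z;Y_F\mid D_F)+4I(D_F;D_{F^c})+3I(Y_F;Y_{F^c}\mid Z)\big\}.
$$

The left side bounds the expected logarithm of every e-value for $H_0$ (Grünwald et al., 2024). The first information on the right is the expected log likelihood ratio of the focal test.

## 5 Examples of designs and hypotheses

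### 5.1 No spillover

For $D_i=Z_i$, a Bernoulli trial with any treatment probabilities has $\chi=1$ and $\gamma=0$. A matched-pair design has $\chi=2$ and $\gamma=0$, with one member of each pair in each group.

For complete randomization of $n_1$ out of $N$ units, split the units into two halves and let $\lambda_i$ be Bernoulli with mean $p=n_1/N$. The density ratio in Assumption 2 is at most

$$
\frac{\max_k\Pr\{\mathrm{Bin}(N-|C|,p)=k\}}{\Pr\{\mathrm{Bin}(N,p)=n_1\}}.
$$

Both terms have order $\{Np(1-p)\}^{-1/2}$, so $\chi=2$ and $\gamma$ is bounded by an absolute constant. Rerandomization with acceptance probability $\rho$ adds at most $\log(1/\rho)$ to $\gamma$.

### 5.2 Networks

Consider a Bernoulli trial on a network of maximum degree $\Delta$. Let each exposure be any function of the treatments of the unit and its neighbors. Units at distance at least three have exposures based on disjoint sets of treatments, so greedy coloring gives $\chi\le\Delta^2+1$ and $\gamma=0$.

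This covers the hypotheses of Athey et al. (2018) that there are no second-order spillovers, that there are no direct effects, that a sparsified network is adequate, and that only the number of treated neighbors matters.

### 5.3 Hubs and two-sided experiments

If each unit may be affected by its own treatment and those of at most $d-1$ named peers, Theorem 3 applies however often a peer is named. It also applies, with $d=2$, to the hypothesis that the outcome of a buyer–seller pair depends only on the treatments of that buyer and that seller.

## 6 Discussion

When the noise is independent across units and the exposures are not too entangled, conditioning costs only a constant factor in evidence. An elaborate search for focal sets, or a test of a different kind, can improve that constant. It cannot change which alternatives are consistently detectable.

The constants may still matter in practice, and our inequalities are not numerically informative at conventional levels. We have not closed the gap between $1/8$ and $1/4$. Nor do we know the best dependence on $d$ in Theorem 3, although the example in Proposition 1(b) shows that $K_d$ must grow at least linearly. Finally, Proposition 1 concerns a single conditioning step. Combining nested CRTs, as in Zhang and Zhao (2025), can recover the loss in that example, and the efficiency of such combinations deserves further study.

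# Appendix

## A Preliminary lemmas

Take densities with respect to counting measure for assignments and exposures, and with respect to the $Q$-marginal law $\omega_i$ for $Y_i$. Then $q_i(\cdot\mid z)\le1/\pi(z)$. This choice does not affect the tests under $Q$.

Let $A$ be an event determined by the data and the analyst's randomness, with $Q(A)=e^{-\kappa}>0$. Let $\nu$ be the law of $(Z,Y)$ given $A$, so that $\nu\le e^\kappa Q$. Unless stated otherwise, entropies are computed under $\nu$ and relative to the reference measures above. They are finite, because the densities are bounded and the reference measures are finite. Conditional densities given null events are set to one.

Put $c_i=E_\nu\{-\log q_i(Y_i\mid Z)\}$ and $c(S)=\sum_{i\in S}c_i$. These are also finite. Since every marginal of $\nu$ has divergence at most $\kappa$ from the corresponding marginal of $Q$,

$$
\mathsf H(Z,Y_S)\ge E_\nu\{-\log\pi(Z)\}+c(S)-\kappa.\tag{3}
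$$

We repeatedly use Gibbs' inequality, $\mathsf H(X)\le E_\nu\{-\log f(X)\}$ for every sub-probability density $f$, and its conditional version.

A *null model* for $S\subseteq[N]$ is a random schedule for the units in $S$ that satisfies $H_0$, is independent of $Z$, and gives $Y_S(z)$ a density $\mu(\cdot\mid z)$. Define

$$
\Lambda(S)=\inf_\mu E_\nu\{-\log\mu(Y_S\mid Z)\}-c(S).
$$

Null models for disjoint sets can be combined independently, so $\Lambda$ is subadditive over disjoint sets.

**Lemma 1.** *If $P^*$ is valid and $A\subseteq\{P^*\le\alpha\}$, then $\log(1/\alpha)\le\kappa+\Lambda([N])$.*

*Proof.* Let a null model $\mu$ generate the law $M$, and write $q=q_{[N]}$. Validity and Jensen's inequality give

$$
\alpha\ge M(A)\ge E_Q(1_A\,\mu/q)=e^{-\kappa}E_\nu(\mu/q)\ge\exp\{-\kappa-E_\nu\log(q/\mu)\}.
$$

Now optimize over $\mu$. ∎

The next lemma requires no independence assumption.

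**Lemma 2.** *Let $X_i=(D_i,Y_i)$, and let $F$ be a uniformly random subset of $C\subseteq[N]$. There is a null model $\mu$ for $C$ with*

$$
E_\nu\{-\log\mu(Y_C\mid Z)\}\le8E_F\mathsf H(X_F)-2\mathsf H(X_C)-2E_F\mathsf H(D_C,Y_F).
$$

*Proof.* Fix $F$ and put $F'=C\setminus F$. Draw $x_F$ from the $\nu$-marginal of $X_F$, independently of the experiment. For each $i\in F'$ and each exposure level $\delta$, draw the corresponding potential outcome independently from $\nu(Y_i\mid D_i=\delta,X_F=x_F)$. This is a null model for $F'$, with density

$$
\mu^F(y\mid z)=\int\nu(x_F)\prod_{i\in F'}\nu\{y_i\mid D_i(z),x_F\}\,dx_F.
$$

Changing the measure of integration to $\nu(x_F\mid X_{F'})$ shows that

$$
\mu^F(Y_{F'}\mid Z)\ge E_\nu\left[\frac{\nu(X_F)}{\nu(X_F\mid X_{F'})}\prod_{i\in F'}\nu(Y_i\mid D_i,X_F)\ \middle|\ X_{F'}\right].
$$

By Jensen's inequality and subadditivity of entropy,

$$
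\begin{aligned}
E_\nu\{-\log\mu^F(Y_{F'}\mid Z)\}
&\le I(X_F;X_{F'})+\sum_{i\in F'}\mathsf H(Y_i\mid D_i,X_F)\\
&\le I(X_F;X_{F'})+\sum_{i\in F'}\mathsf H(X_i\mid X_F)-\mathsf H(D_{F'}\mid X_F).
\end{aligned}\tag{4}
$$

We average the three terms over $F$. The first has mean $2E_F\mathsf H(X_F)-\mathsf H(X_C)$. Each unit is equally likely to be in or out of $F$, so the second satisfies

$$
E_F\sum_{i\in F'}\mathsf H(X_i\mid X_F)=E_F\sum_{i\in F}\mathsf H(X_i\mid X_{F\setminus\{i\}})\le E_F\mathsf H(X_F),
$$

where the inequality follows from the chain rule. For the third, $\mathsf H(D_{F'}\mid X_F)=\mathsf H(D_C,Y_F)-\mathsf H(X_F)$. The mean of (4) is thus at most

$$
4E_F\mathsf H(X_F)-\mathsf H(X_C)-E_F\mathsf H(D_C,Y_F).
$$

The product $\mu^F\mu^{F'}$ is a null model for $C$, and it satisfies twice this bound on average. Some choice of $F$ does at least as well as the average. ∎

## B Proof of Theorem 1 and Corollary 1

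Fix a group $C$ and put $u(S)=\sum_{i\in S}E_\nu\{-\log\lambda_i(D_i)\}$. For $S\subseteq C$, apply Gibbs' inequality with the density $\bar q_S(y\mid\delta)\prod_{i\in S}\lambda_i(\delta_i)$ to obtain

$$
\mathsf H(X_S)\le u(S)+c(S)+E_\nu\ell_S.
$$

Also $\mathsf H(Z\mid D_C,Y_S)\le E_\nu\{-\log\pi(Z\mid D_C)\}$. Subtracting this from (3) and using Assumption 2 gives

$$
\mathsf H(D_C,Y_S)\ge u(C)+c(S)-\kappa-\gamma.
$$

Substitute both bounds into Lemma 2, noting that $\mathsf H(X_C)=\mathsf H(D_C,Y_C)$. A uniformly random subset of $C$ has mean $u$-value $u(C)/2$ and mean $c$-value $c(C)/2$. The terms in $u$ and $c$ cancel, leaving

$$
\Lambda(C)\le8\cdot2^{-|C|}\sum_{S\subseteq C}E_\nu\ell_S+4(\kappa+\gamma).\tag{5}
$$

Summing over the groups, with $F$ drawn as in Section 3.3, yields

$$
\Lambda([N])\le8\chi\,E_\nu E_F\ell_F+4\chi(\kappa+\gamma).
$$

Take $A=\{P^*\le\alpha,\ E_F\ell_F\le\log(e/t)\}$. By (2), it contains the event in Theorem 1. If $Q(A)>0$, Lemma 1 gives

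$$
\log(1/\alpha)\le(4\chi+1)\kappa+8\chi\log(e/t)+4\chi\gamma.
$$

Solving for $Q(A)=e^{-\kappa}$ proves the theorem.

For Corollary 1(a), a level-$\alpha$ test defines a valid p-value, equal to $\alpha$ on rejection and to $1$ otherwise. Letting $\alpha\to0$ in the bound for $Q(A)$ shows that the existence of consistent tests implies $E_F\ell_F\to\infty$. This implies $\bar P\to0$ by (2), which in turn provides consistent tests. For (b), take $\alpha=e^{-r_N}$ and $t=\exp\{-(1-\varepsilon)r_N/(8\chi)\}$, with $\varepsilon<1$. ∎

## C Proof of Theorem 2

For $L\ge0$ and $\eta<1/4$, let $\mathcal E$ be the set of data values for which $\Pr_F(\ell_F>L)\le\eta/\chi$. We claim that if $A\subseteq\mathcal E$, then

$$
\Lambda([N])\le\chi\{32L+44\kappa-40\log(1-4\eta)\}.\tag{6}
$$

The argument adapts the random-set inequality of Feige et al. (2011).

Fix a group $C$. For $S,S'\subseteq C$, put $\xi(S,S')=\ell_{S\cup S'}+\ell_{S\cap S'}-\ell_S-\ell_{S'}$. Since exposures in $C$ are independent, the $Q$-density of $X_S$ is $Q(X_S)=\bar q_S\prod_{i\in S}\lambda_i$. Hence

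$$
e^{\xi(S,S')}=\frac{Q(X_S)\,Q(X_{S'})}{Q(X_{S\cup S'})\,Q(X_{S\cap S'})},\qquad E_Q\,e^{\xi(S,S')}\le1.
$$

Fix $S\subseteq C$. For $J\subseteq C$, define

$$
J_1=J,\qquad J_2=J\,\triangle\,(C\setminus S),\qquad J_3=J\,\triangle\,S,\qquad J_4=C\setminus J.
$$

Then $J_1\cap J_2=S\cap J$ and $J_3\cap J_4=S\setminus J$. Since $\ell_\emptyset=0$,

$$
\ell_S=\sum_{a=1}^4\ell_{J_a}+\xi(J_1,J_2)+\xi(J_3,J_4)+\xi(S\cap J,S\setminus J)-\ell_{J_1\cup J_2}-\ell_{J_3\cup J_4}.\tag{7}
$$

For fixed $J$, the exponential of each of the last five terms, including its sign, has $Q$-mean at most one.

If $J$ is uniform, so is each $J_a$. On $\mathcal E$, at least a fraction $1-4\eta$ of the sets $J$ therefore have $\ell_{J_a}\le L$ for all four $a$. Draw the data from $\nu$, and then draw $J$ uniformly from these sets. The joint law has density at most $e^\kappa/(1-4\eta)$ relative to $Q$ with an independent uniform $J$. By Jensen's inequality, each of the last five terms in (7) has mean at most $\kappa-\log(1-4\eta)$. Thus

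$$
E_\nu\ell_S\le4L+5\kappa-5\log(1-4\eta).
$$

Substituting into (5) and summing over groups proves (6).

*Part (a).* Take $L=\log(1/t)$, $\eta=1/8$ and $A=\mathcal E\cap\{P^*\le\alpha\}$. Lemma 1, (6) and $40\log2<32$ give $Q(A)^{44\chi+1}\le\alpha(e/t)^{32\chi}$. Outside $\mathcal E$, each draw has $P_{F_b}<t$ with probability at least $1/(8\chi)$, by (2). All $n$ draws fail with probability at most $e^{-n/(8\chi)}$.

*Part (b).* Given $(F,D_F,Y_F)$, the focal test is the Neyman–Pearson test of $\pi(\cdot\mid D_F)$ against the conditional law of $Z$ under $Q$. Their likelihood ratio is $e^{\ell_F}$. Let $t_0$ be the probability of $\{\ell_F>0\}$ under the first law. The competing test

$$
t+\min(t,1-t)\,(1\{\ell_F>0\}-t_0)
$$

takes values in $[0,1]$ and has conditional size $t$. Comparing powers gives

$$
Q(P_F\le t)-t\ge\min(t,1-t)\,E_QE_F(1-e^{-\ell_F})_+.
$$

If the left side tends to zero, we can let $L$ and $\eta$ tend to zero slowly enough that $Q(\mathcal E)\to1$. Take $A=\mathcal E$, so that $\kappa\to0$. By (6), there are null models whose laws $M$ satisfy

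$$
\mathrm{KL}(\nu\|M)=\kappa+E_\nu\log(q/\mu)\to0.
$$

Pinsker's inequality and $Q(\mathcal E)\to1$ show that the total variation distance between $Q$ and $M$ tends to zero. Every valid level-$\alpha$ test rejects with probability at most $\alpha$ under $M$. ∎

## D Proof of Theorem 3

Merge units that have the same neighborhood. This changes neither the hypothesis nor the tests, so we may assume that the $\mathcal N_i$ are distinct. Put $k=d+1$, $s=1/k$ and $\kappa'=\kappa+\gamma$. Write $\lambda=\prod_j\lambda_j$, $u_j=E_\nu\{-\log\lambda_j(Z_j)\}$ and $u(R)=\sum_{j\in R}u_j$. Define

$$
g(R,S)=\mathsf H(Z_R,Y_S)-u(R)-c(S),\qquad g(R)=g(R,F(R)).
$$

Gibbs' inequality and (3) give

$$
g(R)\le E_\nu\ell_R,\qquad-\kappa'\le g([m],S)\le0.\tag{8}
$$

For $S\subseteq F(R)$, conditioning on all of $Z$ shows that

$$
g(R)-g(R,S)\ge g([m],F(R))-g([m],S)\ge-\kappa'.\tag{9}
$$

Let $L_1=E_BE_\nu\ell_B$ and $L_2=E_BE_\nu\ell_{B^c}$. By (2) and Jensen's inequality, both are at least $-\kappa$.

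*Step 1: A model in which every unit may also depend on $Z_B$.* Give the treatments independent uniform times $\tau_j\in[0,1)$, and let $B=\{j:\tau_j<s\}$. Write $i'\prec i$ if the latest element of $\mathcal N_i\triangle\mathcal N_{i'}$ belongs to $\mathcal N_i$. Almost surely this is a total order, the colexicographic order of the neighborhoods. Define

$$
\mathrm{pa}(i)=\{i'\prec i:\mathcal N_{i'}\subseteq B\cup\mathcal N_i\},\qquad
\mu^\tau(y\mid z)=\prod_i\nu(y_i\mid z_{B\cup\mathcal N_i},y_{\mathrm{pa}(i)}).
$$

For fixed $z_B$, this density is generated by a random schedule in which unit $i$ depends only on $z_{\mathcal N_i\setminus B}$. Indeed, proceed in the order $\prec$, and for each value of $z_{\mathcal N_i\setminus B}$ draw the potential outcome of unit $i$ from the $i$th factor. That value determines which potential outcomes of the parents are needed, because $\mathcal N_{i'}\setminus B\subseteq\mathcal N_i\setminus B$ for $i'\in\mathrm{pa}(i)$.

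Put $a_i(\tau)=\mathsf H(Y_i\mid Z_{B\cup\mathcal N_i},Y_{\mathrm{pa}(i)})-c_i$ and $a(\tau)=\sum_ia_i(\tau)$. Steps 2 and 3 show that

$$
E_\tau a(\tau)\le2k^d(L_1+\kappa').\tag{10}
$$

*Step 2: Comparison with sequential prediction.* Let $R_i$ contain the treatments whose times are at most the largest time in $\mathcal N_i$, with $R_i=\emptyset$ if $\mathcal N_i=\emptyset$. Define

$$
a_i^\circ(\tau)=\mathsf H(Y_i\mid Z_{R_i},Y_{\prec i})-c_i,\qquad e_i(\tau)=c_i-\mathsf H(Y_i\mid Z,Y_{\prec i}).
$$

Then $e_i\ge0$ by Gibbs' inequality, and $a_i^\circ+e_i\ge0$ because conditioning reduces entropy. Moreover, $\sum_ie_i=c([N])-\mathsf H(Y\mid Z)\le\mathrm{KL}(\nu\|Q)\le\kappa'$.

Fix $i$, and obtain $\tau'$ from $\tau$ by multiplying the times in $\mathcal N_i$ by $s$. Then $\tau'$ has the law of $\tau$ conditional on $\mathcal N_i\subseteq B$, an event of probability at least $s^d$. Also $R_i(\tau')\subseteq B(\tau)\cup\mathcal N_i$.

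If $i'\prec i$ under $\tau'$, then $\mathcal N_{i'}\subseteq R_i(\tau')$. In addition $i'\prec i$ under $\tau$, since returning to $\tau$ only delays elements of $\mathcal N_i$. So $i'\in\mathrm{pa}(i)$ under $\tau$. The variables conditioned on in $a_i^\circ(\tau')$ are therefore among those in $a_i(\tau)$, and $a_i(\tau)\le a_i^\circ(\tau')$. It follows that

$$
E_\tau a_i\le E_\tau(a_i^\circ\mid\mathcal N_i\subseteq B)\le k^dE_\tau\big[(a_i^\circ+e_i)1\{\mathcal N_i\subseteq B\}\big].
$$

Summing over $i$ gives

$$
E_\tau a\le k^d\Big(E_\tau\sum_{i\in F(B)}a_i^\circ+\kappa'\Big).\tag{11}
$$

*Step 3: The chain rule.* For $j\notin R$, put $b_j(R)=u_j-\mathsf H(Z_j\mid Z_R,Y_{F(R)})$. This is nonnegative and increasing in $R$. Reveal the treatments in $B$ in order of time. Reveal each outcome as soon as its neighborhood is complete, breaking ties by $\prec$. The chain rule gives

$$
\sum_{i\in F(B)}a_i^\circ=g(B)+\sum_{j\in B}b_j(\{j':\tau_{j'}<\tau_j\})\le g(B)+\sum_{j\in B}b_j(B\setminus\{j\}).
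$$

The last sum has the same mean as $\frac{s}{1-s}\sum_{j\notin B}b_j(B)$, and $s/(1-s)\le1$. By subadditivity of entropy and (8),

$$
\sum_{j\notin B}b_j(B)\le u(B^c)-\mathsf H(Z_{B^c}\mid Z_B,Y_{F(B)})=g(B)-g([m],F(B))\le g(B)+\kappa'.
$$

Thus $E_\tau\sum_{i\in F(B)}a_i^\circ\le2L_1+\kappa'$. Together with (11), this proves (10).

*Step 4: Removing the dependence on $Z_B$.* Let $S\subseteq F(B^c)$. Draw $z_B$ from $\prod_{j\in B}\lambda_j$ independently of the experiment, generate the schedule of Step 1, and keep the units in $S$. This is a null model $\mu_S$ for $S$.

The $(Z_{B^c},Y_S)$-marginal of the law $\lambda\mu^\tau$ has density $\mu_S\prod_{j\notin B}\lambda_j$. Marginalization reduces divergence, so

$$
E_\nu(-\log\mu_S)-c(S)-g(B^c,S)\le\mathrm{KL}(\nu\|\lambda\mu^\tau)=a(\tau)-g([m],[N]).
$$

By (8) and (9),

$$
\Lambda(S)\le E_\nu\ell_{B^c}+a(\tau)+2\kappa'.\tag{12}
$$

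*Step 5: Covering the units.* Shift all the times by $0,s,\dots,ds$ modulo one. Each shifted vector has the law of $\tau$, and the resulting $d+1$ sets $B$ are disjoint. Every neighborhood avoids at least one of them. Assign each unit to one set that it avoids, apply (12) to each part, and average over $\tau$. By (10) and $L_2+\kappa'\ge0$,

$$
\Lambda([N])\le k\{L_2+2\kappa'+2k^d(L_1+\kappa')\}\le4k^k(E_\nu E_R\ell_R+\kappa')+k\kappa'.
$$

Take $A=\{P^*\le\alpha,\ E_R\ell_R\le\log(e/t)\}$, which contains the event in the theorem. Lemma 1 and $k+1\le k^k$ give

$$
\log(1/\alpha)\le5k^k\{\log(e/t)+\kappa+\gamma\}.
$$

Solving for $e^{-\kappa}$ completes the proof. ∎

## E Proof of Proposition 1

Suppose that, given $G$, the vector $Y_{F_G}$ takes at most $M_G$ values. The p-value (1) is uniform for each fixed value, so a union bound gives

$$
Q(P\le t\mid G)\le M_Gt,\qquad E_Q\{\log(1/P)\mid G\}\le1+\log M_G.\tag{13}
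$$

*Part (a).* For a permutation $\sigma$, let $Y_{\sigma(i)}=Z_{\sigma(i+1)}$ for $i<N$ and $Y_{\sigma(N)}=0$. Section 2 provides the valid p-value. Given $G$, the focal treatments are constant. So $\log_2M_G$ is at most the number of indices $i$ with $\sigma(i)\in F_G$ and $\sigma(i+1)\notin F_G$. For uniform $\sigma$, this number has mean $|F_G|(N-|F_G|)/N\le N/4$. The law of $G$ does not depend on $\sigma$, so some $\sigma$ has $E\log_2M_G\le N/4$. Now apply (13).

*Part (b).* Arrange the units in $N/\chi$ sequences of length $\chi$. Let the exposure of a unit be the vector of earlier treatments in its sequence. Grouping the units by position verifies Assumption 2. Take the alternative $Y=Z$. A null schedule satisfies $Y(z)=z$ for at most one $z$, by induction along each sequence. This gives the valid p-value $2^{-N}$.

In each sequence, consider the first unit whose treatment is not constant given $G$, if there is one. Earlier units have constant outcomes, and later units are not in $F_G$. Hence $M_G\le2^{N/\chi}$, and (13) applies.

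*Part (c).* Pair the units. In pair $(i,j)$, let $Y_i$ be an independent fair bit and $Y_j=Y_i+Z_iZ_j\pmod2$. Under a null schedule, the equation $Y_i(z_i)+Y_j(z_j)=z_iz_j\pmod2$ cannot hold for all four assignments, since adding the four equations gives $0=1$. It therefore holds in all pairs with probability at most $(3/4)^{N/2}$, which gives the valid p-value.

If both members of a pair are in $F_G$, their treatments are constant given $G$. If only one is, its outcome is a fair bit independent of $(Z,G)$ and of the other pairs. Thus $Y_{F_G}$ is independent of $Z$ given $G$, and (1) is uniform. ∎

## F Proof of Proposition 2

Apply Lemma 2 with $\nu=Q$, $C=[N]$ and counting measure for the outcomes. The resulting model has $\mathrm{KL}(Q\|M)=E_Q(-\log\mu)-\mathsf H(Y\mid Z)$. Since $D$ is a function of $Z$,

$$
\mathsf H(X_F)=\mathsf H(D_F)+I(Z;Y_F\mid D_F)+\mathsf H(Y_F\mid Z),\qquad
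\mathsf H(D,Y_S)\ge\mathsf H(D)+\mathsf H(Y_S\mid Z).
$$

Substitution gives

$$
\mathrm{KL}(Q\|M)\le8E_FI(Z;Y_F\mid D_F)+4\{2E_F\mathsf H(D_F)-\mathsf H(D)\}+3\{2E_F\mathsf H(Y_F\mid Z)-\mathsf H(Y\mid Z)\}.
$$

Because $F$ and $F^c$ have the same law, the expressions in braces equal $E_FI(D_F;D_{F^c})$ and $E_FI(Y_F;Y_{F^c}\mid Z)$, respectively. ∎
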